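\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{question}[proposition]{Question}
\newtheorem*{problem*}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\A}[1]{\mathbb A^{#1}}
\newcommand{\Ad}[1]{\dot{\mathbb A}^{#1}}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\kplus}{\Bbbk^{+}}
\newcommand{\OOO}{\mathcal O}
\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\ps}{\par\smallskip}
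\renewcommand{\phi}{\varphi}

\title{On the \'etale images of affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a factor $\A{27}$, which varieties are images of an affine space under an \'etale morphism. If a variety $Y$ of dimension $n$ is the image of some affine space under a smooth morphism, then there is a surjective smooth morphism $\A{n+3}\to Y$, and there are surjective \'etale morphisms from $\A{n+27}$ onto $Y\times\A{27}$ and onto $Y\times\PP^{27}$.

This applies to all flexible varieties and to all smooth cubic hypersurfaces of dimension at least two. As a consequence, the \name{L\"uroth} problem for \'etale morphisms has a negative answer: a smooth projective \'etale image of affine space need not be stably rational.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section*{Introduction}

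In 1977 \name{Forn\ae ss} and \name{Stout} \cite{FS77} proved that every connected complex manifold is the image of a polydisc under a locally biholomorphic map. The algebraic counterpart of the polydisc is affine space, and here the situation is much more restrictive. Let us call a variety $Y$ of dimension $n$ an {\it \'etale image of affine space} if there is a surjective \'etale morphism $\A{n}\to Y$. Such a variety is smooth and unirational, and its invertible functions are constant.

\begin{problem*}
Which varieties are \'etale images of affine space? Are they rational?
\end{problem*}

Almost surjective \'etale morphisms of affine surfaces were studied by \name{Miyanishi} \cite{Mi05} in connection with the Jacobian Conjecture. In arbitrary dimension a lot is known if one allows critical points. \name{Forstneri\v c} \cite{Fo17} showed that a complete complex variety $Y$ which is algebraically elliptic in the sense of \name{Gromov} \cite{Gr89} admits a morphism $\A{n}\to Y$ whose smooth locus maps onto $Y$. \name{Kusakabe} \cite{Ku22} removed the completeness assumption, using $\A{n+1}$ as the source. Surjections onto flexible varieties and onto open subsets of $\A n$ were constructed by \name{Arzhantsev} \cite{Ar23} and \name{Barth} \cite{Ba23}; see also the survey \cite{Za24}. None of these results excludes critical points.

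In the holomorphic category \name{Forstneri\v c} \cite{Fo03,Fo04} removes a critical locus of codimension $\geq 2$ by composing with a map which avoids it. An algebraic version of his method requires \'etale endomorphisms of $\A N$ which are not surjective. They have been available since July 2026, when the Jacobian Conjecture was disproved in dimension three, see \cite{Ga26,DB26}. However, this method cannot produce \'etale morphisms, because the critical locus of an equidimensional morphism is a divisor.

\ps
In this paper we solve the stable form of the problem above. If $Y\times\A m$ is an \'etale image of affine space, then $Y$ is the image of an affine space under a smooth morphism. We prove the converse, with a value of $m$ which depends neither on $Y$ nor on its dimension, and we verify the condition for large classes of varieties. This gives a negative answer to the second question, even for projective varieties.

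We do not solve the first question for $m=0$, and some stabilization is needed. By the \name{Hurwitz} formula $\PP^1$ is not an \'etale image of $\A1$, and an \'etale morphism $\A2\to\A2\setminus\{0\}$ would be a counterexample to the Jacobian Conjecture in the plane.

\section*{Outline and Main Results}

\subsection{The main theorem}
We work over an algebraically closed field $\kk$ of characteristic zero, and varieties are irreducible. An open subset is called {\it big} if its complement has codimension $\geq 2$. The {\it critical locus} of a morphism between smooth varieties is the set of points where the differential is not surjective. We put $\Ad r:=\A r\setminus\{0\}$.

\begin{theorem}\label{main.thm}
For a smooth variety $Y$ of dimension $n$ the following assertions are equivalent.
\begin{enumerate}
\item[(i)] There is a surjective smooth morphism from a big open subset of some affine space onto $Y$.
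\item[(ii)] There is a surjective smooth morphism $\A{n+3}\to Y$.
\item[(iii)] $Y\times\A m$ is an \'etale image of affine space for all $m\geq 27$.
\item[(iv)] $Y\times\PP^m$ is an \'etale image of affine space for all $m\geq 27$.
\item[(v)] $Y\times\A m$ or $Y\times\PP^m$ is an \'etale image of affine space for some $m$.
\end{enumerate}
\end{theorem}

\subsection{Examples and consequences}
We call a smooth variety {\it flexible} if all its tangent spaces are spanned by the vector fields of $\kplus$-actions. This is the definition of \cite{AFKKZ}, except that we do not assume the variety to be affine. It is called {\it locally stably flexible} if it is covered by open sets $U$ such that $U\times\A j$ is flexible for some $j$. Examples are the homogeneous spaces of semisimple groups and the varieties covered by copies of $\A n$.

\begin{theorem}\label{examples.thm}
The assertions of Theorem~\ref{main.thm} hold in the following cases.
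\begin{enumerate}
\item $Y$ is locally stably flexible (Proposition~\ref{locflex.prop}).
\item $Y\subseteq\PP^{n+1}$ is a smooth cubic hypersurface, $n\geq 2$ (Proposition~\ref{cubic.prop}).
\end{enumerate}
\end{theorem}

\begin{corollary}\label{luroth.cor}
Let $\kk=\CC$.
\begin{enumerate}
\item There is a smooth projective \'etale image of $\A{30}$ which is not stably rational.
\item Every finite group is the fundamental group of an affine variety which is an \'etale image of affine space.
\end{enumerate}
\end{corollary}

If we do not ask for surjectivity, then the factor $\A m$ may be twisted (Proposition~\ref{bundle.prop}). In this way we also get a result without stabilization.

\begin{corollary}\label{groups.cor}
Let $G$ be a connected semisimple group containing a commutative unipotent subgroup of dimension $24$, e.g.\ $G=\SL_r$ with $r\geq 10$. Then there is an \'etale morphism $\A{\dim G}\to G$.
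\end{corollary}

\subsection{The method}
In Sections~\ref{keller.sec} and~\ref{position.sec} we show that a closed subset of codimension $\geq4$ of $\A N$ can be avoided by an \'etale endomorphism, without losing the surjectivity of a given smooth morphism. This reduces the relative dimension to three (Section~\ref{smooth.sec}).

The remaining three dimensions are removed in Section~\ref{etale.sec}, by equations which are linear in the coordinates of $\A m$. The ramification divisor is then given by the determinant of a generic matrix. Deleting this divisor creates a nonconstant invertible function, which rules out a dominant morphism from affine space. We therefore let the equations depend on a point of $\PP^1$, so that the determinant becomes a section of a line bundle of nonzero degree. The results stated above are deduced in Section~\ref{proofs.subsec}.

\section{Keller Maps}\label{keller.sec}

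A {\it Keller map} is an \'etale endomorphism of an affine space. We say that it {\it misses} a subset $Z$ if its image is disjoint from $Z$.

\subsection{Simple roots of polynomials}
The following construction is not new. For $d=3$ it gives, up to linear changes of coordinates, the counterexample to the Jacobian Conjecture announced by \name{Alp\"oge}. The extension to higher degrees and its geometric interpretation are due to \name{Gallagher}, \name{Speyer} and \name{Gao}, see \cite{Ga26}. We give the proof since we need the fibers.

\begin{lemma}\label{family.lem}
For every $d\geq 3$ there is a Keller map $F_d$ of $\A3$ with the following properties.
\begin{enumerate}
\item For $c\neq0$ the fiber over $(c,a,b)$ is in bijection with the set of simple roots of the polynomial $w^d-w^{d-1}+caw+c^2b$.
\item The image of $F_d$ contains the plane $c=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
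Put $E(w):=w^d-w^{d-1}$ and $\lambda:=\frac{2d-3}{4-2d}$, and define the following elements of $\kk[x,y,z]$:
\begin{gather*}
\gamma:=1+\lambda xy+x^2z,\qquad w:=\gamma\cdot(1+xy),\\
C:=\gamma x,\qquad A:=\gamma-E'(w),\qquad B:=wE'(w)-E(w)-\gamma w.
\end{gather*}
Since $E(0)=E'(0)=0$ we see that $\gamma$ divides $A$ and that $\gamma^2$ divides $B$. From $E(1)=0$, $E'(1)=1$ and $E''(1)=2d-2$ we get that $x$ divides $A$ and that
\[
B\equiv\bigl((2d-2)(1+\lambda)-(1+2\lambda)\bigr)xy=0 \pmod{x^2}.
\]
As $x$ and $\gamma$ are coprime, $F_d:=(C,A/C,B/C^2)$ is a polynomial map.

The map $(x,y,z)\mapsto(C,w,\gamma)$ is an isomorphism of the open set $C\neq0$ onto $\kk^*\times\kk\times\kk^*$, with jacobian determinant $x^3\gamma^2$. The map $(w,\gamma)\mapsto(A,B)$ has jacobian determinant $\gamma$. Hence the jacobian determinant of $F_d$ is $x^3\gamma^3C^{-3}=1$.
\ps
(1) The equations $A=ca$ and $B=c^2b$ are equivalent to
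\[
\gamma=E'(w)+ca \quad\text{and}\quad E(w)+caw+c^2b=0.
\]
Thus $w$ is a root of the given polynomial, and $\gamma\neq0$ means that it is simple.
\ps
(2) Give $x,y,z$ the weights $-1,1,2$. Then the components of $F_d$ are homogeneous of weights $-1,1,2$, and so $F_d(0,y,z)=(0,\alpha y,\beta z+\delta y^2)$ with constants $\alpha,\beta,\delta$. Since $F_d$ is \'etale in the origin we have $\alpha\beta\neq0$, and the claim follows.
\end{proof}

\subsection{Empty fibers and large fibers}

\begin{proposition}\label{line.prop}
For $N\geq3$ every linear subspace of codimension $\geq2$ of $\A N$ is missed by a Keller map.
\end{proposition}

\begin{proof}
It suffices to find a Keller map of $\A3$ which misses a line. We have $(w-\frac13)^3=w^3-w^2+\frac13w-\frac1{27}$. Hence $F_3$ misses the curve
\[
\Gamma:=\{(c,a,b)\mid ca=\tfrac13,\ b=-\tfrac13a^2\}.
\]
Clearly, an automorphism of $\A3$ maps $\Gamma$ onto the hyperbola $H:=\{(0,\tau^{-1},\tau)\mid\tau\in\kk^*\}$.

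Now consider the line $L:=\{c=1,\ a=\frac13\}$. The corresponding polynomials are $(w-\frac13)^3+b+\frac1{27}$. Therefore, the curve $\Gamma':=F_3^{-1}(L)$ is parametrized by $\tau:=w-\frac13\in\kk^*$, and on this curve we have
\[
\gamma=3\tau^2,\qquad x=\frac1{3\tau^2},\qquad y=\tau+\tfrac13-3\tau^2,\qquad z\in\kk[\tau,\tau^{-1}].
\]
It follows that $\tau^{-1}=3xy-x+3$ and $3\tau=1+\frac13\tau^{-1}-y\tau^{-1}$. Thus $x$ and $y$ generate $\kk[\tau,\tau^{-1}]$. Adding a suitable polynomial in $x,y$ to $z$ we can assume that $z=\tau$ on $\Gamma'$. Replacing $y$ by $y-(z+\frac13-3z^2)+3xz$ we get $y=\tau^{-1}$, and then replacing $x$ by $x-\frac13y^2$ we get $x=0$. So $\Gamma'$ is also mapped onto $H$ by an automorphism.

Hence there is an automorphism $\alpha$ of $\A3$ with $\alpha(\Gamma)=\Gamma'$, and $F_3\circ\alpha\circ F_3$ misses $L$.
\end{proof}

\begin{proposition}\label{fibers.prop}
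For every $e\geq1$ there is a Keller map of $\A3$ all of whose fibers contain at least $e$ points.
\end{proposition}

\begin{proof}
(a) We first show that $F_5$ is surjective. If $w^5-w^4+pw+q$ has no simple root, then it equals $(w-\alpha)^3(w-\beta)^2$, where $\alpha=\beta$ is allowed. Comparing coefficients we get $3\alpha+2\beta=1$ and $3\alpha^2+6\alpha\beta+\beta^2=0$. The second derivative $20w^3-12w^2$ vanishes in $\alpha$. So the first equation gives $(\alpha,\beta)=(0,\frac12)$ or $(\frac35,-\frac25)$, and neither pair satisfies the second. Now use Lemma~\ref{family.lem}.
\ps
(b) There is a surface $S\subseteq\A3$ outside of which the fibers of $F_5$ have five points. For a surjective Keller map $G$ denote by $B(G)$ the constructible set of points with only one preimage. For every translation $\theta$ we have
\[
B(G\circ\theta\circ F_5)\subseteq G\bigl(G^{-1}(B(G))\cap\theta(S)\bigr).
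\]
If $B(G)\neq\emptyset$ and $\theta$ is general, then the right hand side has smaller dimension than $B(G)$. After finitely many steps we obtain a surjective Keller map $G$ with $B(G)=\emptyset$. The fibers of its $j$th iterate contain at least $2^j$ points.
\end{proof}

\subsection{Subsets of codimension four}
The next proof uses general projections to move a subvariety into a linear subspace, as in the work of \name{Kaliman} \cite{Ka91} and \name{Srinivas} \cite{Sr91}. In our range of dimensions the projections are not embeddings, and their double points are removed by induction.

\begin{proposition}\label{avoid.prop}
Every closed subset $Z\subseteq\A N$ of codimension $\geq4$ is missed by a Keller map.
\end{proposition}

\begin{proof}
We use induction on $d:=\dim Z$, for all $N$ simultaneously. There is nothing to prove if $Z$ is empty. By induction, the singular locus of $Z$ is missed by a Keller map. The inverse image of $Z$ under this map is smooth, closed and of dimension $\leq d$. So we can assume that $Z$ is smooth.

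Put $q:=N-2\geq d+2$, and let $p\colon\A N\to\A q$ be a general linear map. Then $p|_Z$ is finite. The linear maps annihilating a given nonzero vector form a subspace of codimension $q$. Therefore, the pairs of distinct points of $Z$ with the same image under $p$ form a set of dimension $\leq 2d-q\leq d-2$, and the tangent directions of $Z$ annihilated by $p$ form a set of dimension $\leq d-3$. Hence there is a closed subset $D\subseteq\A q$ of dimension $\leq d-2$ such that $p|_Z$ is finite, injective and unramified over $\A q\setminus D$. Thus it is a closed immersion over this open set.

The set $D$ has codimension $\geq4$ in $\A q$, and so it is missed by a Keller map $\kappa$ of $\A q$, again by induction. Write $\A N=\A q\times\A2$ where $p$ is the first projection, and put $Z':=(\kappa\times\id)^{-1}(Z)$. By base change, $p\colon Z'\to\A q$ is a closed immersion. It follows that $Z'$ lies in the graph of a morphism $\A q\to\A2$. An automorphism maps this graph onto $\A q\times\{0\}$, and so $Z'$ is missed by a Keller map $\kappa'$ (Proposition~\ref{line.prop}). Then $(\kappa\times\id)\circ\kappa'$ misses $Z$.
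\end{proof}

\section{Additive Group Actions and General Position}\label{position.sec}

\subsection{Orbit maps}\label{orbit.subsec}
Let $W$ be a flexible variety. There are finitely many $\kplus$-actions $\rho_1,\ldots,\rho_l$ whose vector fields span all tangent spaces. For $t\in\A l$ and $\mathbf t=(t^{(1)},\ldots,t^{(c)})\in\A{lc}$ we define automorphisms of $W$ by
\[
\Phi(t):=\rho_l(t_l)\circ\cdots\circ\rho_1(t_1),\qquad \Phi_c(\mathbf t):=\Phi(t^{(c)})\circ\cdots\circ\Phi(t^{(1)}).
\]
Products of this kind are a standard tool, see \cite[Section~1]{AFKKZ}.

\begin{lemma}\label{orbit.lem}
For every $w\in W$ the critical locus of the orbit map $\A{lc}\to W$, $\mathbf t\mapsto\Phi_c(\mathbf t)w$, has codimension $\geq c$.
\end{lemma}

\begin{proof}
For $v\in W$ let $B_v\subseteq\A l$ be the critical locus of $t\mapsto\Phi(t)v$. It does not contain the origin, hence $\dim B_v<l$. Put $w_0:=w$ and $w_j:=\Phi(t^{(j)})w_{j-1}$. Since all $\Phi(t)$ are automorphisms, a critical point $\mathbf t$ satisfies $t^{(j)}\in B_{w_{j-1}}$ for every $j$. The point $w_{j-1}$ depends only on $t^{(1)},\ldots,t^{(j-1)}$, and so these conditions define a set of dimension $\leq c(l-1)$.
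\end{proof}

The next lemma is due to \name{Gromov} \cite{Gr89} and \name{Winkelmann} \cite{Wi90}.

\begin{lemma}\label{GW.lem}
Let $Z\subseteq\A N$ be closed of codimension $\geq2$, and let $x\notin Z$. Then $T_x\A N$ is spanned by the vector fields of $\kplus$-actions which fix $Z$ pointwise. In particular, every big open subset of $\A N$ is flexible.
\end{lemma}

\begin{proof}
For a general vector $v$ the projection $p\colon\A N\to\A N/\kk v$ is finite on $Z$, and $p(x)\notin p(Z)$. Choose a polynomial $h$ which vanishes on $p(Z)$, but not in $p(x)$. Then the action $z\mapsto z+t\,h(p(z))\,v$ fixes $Z$ and moves $x$ in the direction $v$.
\end{proof}

\subsection{Keeping a morphism surjective}

\begin{proposition}\label{keep.prop}
Let $Z\subseteq\A N$ be closed of codimension $\geq4$, and let $\pi\colon\A N\setminus Z\to Y$ be a surjective smooth morphism where $n:=\dim Y<N$. Then there is a Keller map $\kappa$ missing $Z$ such that $\pi\circ\kappa$ is surjective.
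\end{proposition}

\begin{proof}
We can assume that $Z\neq\emptyset$, hence $N\geq 4$. Put $U:=\A N\setminus Z$. Choose a Keller map $\kappa_0$ missing $Z$ (Proposition~\ref{avoid.prop}), and let $T\subsetneqq U$ be the complement of its image, a closed subset.

Put $e:=n+1$, and let $W\subseteq U^e$ be the open set of tuples of distinct points. The tuples contained in a fiber of $\pi$ form a closed subset of $W$ which maps onto $Y$, because the fibers are infinite. By noetherian induction on $Y$ it contains a closed subset $\Sigma$ of dimension $\leq n$ which still maps onto $Y$.

Apply Lemma~\ref{GW.lem} to one entry of a tuple and to the union of $Z$ with the other entries. This shows that the tangent spaces of $W$ are spanned by diagonal actions of $\kplus$ coming from actions on $\A N$ which fix $Z$. We use such actions to define $\Phi_e$ as in Section~\ref{orbit.subsec}. The set $T^e\cap W$ has codimension $\geq e$ in $W$. So Lemma~\ref{orbit.lem} implies that, for every $\sigma\in\Sigma$, the set $\{\mathbf t\mid\Phi_e(\mathbf t)\sigma\in T^e\}$ has codimension $\geq e>\dim\Sigma$.

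Hence, for a general $\mathbf t$, the corresponding automorphism $\alpha$ of $\A N$ maps no tuple of $\Sigma$ into $T^e$. Thus every fiber of $\pi$ contains a point $x$ with $\alpha(x)\in\kappa_0(\A N)$, and $\kappa:=\alpha^{-1}\circ\kappa_0$ has the required properties.
\end{proof}

\section{Smooth Images of Affine Space}\label{smooth.sec}

\subsection{Flexible varieties}

\begin{definition}
A variety $Y$ is a {\it smooth image of affine space} if there is a surjective smooth morphism $\A N\to Y$ for some $N$.
\end{definition}

\begin{proposition}\label{locflex.prop}
A locally stably flexible variety $Y$ is a smooth image of affine space.
\end{proposition}

Step (b) of the proof follows the Localization Lemma of \name{Gromov} \cite[3.5.B]{Gr89}.

\begin{proof}
(a) First assume that $Y$ is flexible and of positive dimension. We use the notation of Section~\ref{orbit.subsec}. The orbits of the group generated by $\rho_1,\ldots,\rho_l$ are open, and so this group acts transitively. Fix $y_0\in Y$, and denote by $Y_c$ the image of the smooth locus of the orbit map $\mathbf t\mapsto\Phi_c(\mathbf t)y_0$. It is open. Taking $t^{(c+1)}=0$ we see that $Y_{c+1}$ contains all points $\Phi_c(\mathbf t)y_0$. Hence $Y_c=Y$ for large $c$. For $c\geq4$ the critical locus has codimension $\geq4$ (Lemma~\ref{orbit.lem}), and the claim follows from Proposition~\ref{keep.prop}.
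\ps
(b) In general, replacing $Y$ by $Y\times\A j$, we can assume that $Y$ is covered by finitely many flexible open sets. So it suffices to prove the following.
\ps
{\it If $\omega\colon\A N\to Y$ is smooth and $U\subseteq Y$ is open and flexible, then there is a smooth morphism from an affine space to $Y$ whose image contains $\omega(\A N)\cup U$.}
\ps
Choose a polynomial $g\neq0$ which vanishes on $\A N\setminus\omega^{-1}(U)$. Define $\Phi_c$ for the variety $U$, and put $\sigma(x,\mathbf t):=\Phi_c(\mathbf t)\,\omega(x)$ for $g(x)\neq0$. By (a) the image of $\sigma$ equals $U$ if $c$ is large. For every $e\geq0$ the morphism
\[
\sigma_e(x,\mathbf t):=\sigma(x,g(x)^e\,\mathbf t)
\]
is smooth on the open set $g\neq 0$ and has the same image. We claim that, for large $e$, it extends to $\A N\times\A{lc}$ and agrees with $(x,\mathbf t)\mapsto\omega(x)$ up to first order along $g=0$. This extension is then smooth, and it has the required image.

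Let $g(x_0)=0$, let $V$ be an affine neighborhood of $\omega(x_0)$, and let $h\in\OOO(V)$. Write $h\circ\sigma=P/Q$ with coprime polynomials $P,Q$, and let $P_0,Q_0$ be their restrictions to $\mathbf t=0$. If $\omega(x)\in V$ and $g(x)\neq0$, then $h\circ\sigma$ is regular in $(x,0)$, and so $Q_0(x)\neq0$. Hence $Q_0$ divides some power $g^i$ in a neighborhood of $x_0$. We have
\[
h\circ\sigma-h\circ\omega=\frac{PQ_0-P_0Q}{QQ_0},
\]
and the numerator vanishes for $\mathbf t=0$. If $e\geq2i+2$, then $Q(x,g^e\mathbf t)$ is the product of $Q_0$ with a function which is congruent to $1$ modulo $g$. It follows that $h\circ\sigma_e-h\circ\omega$ is regular and divisible by $g^2$ in every point of $\{x_0\}\times\A{lc}$. We apply this to a finite set of generators of $\OOO(V)$. The exponent $i$ can be chosen uniformly in a neighborhood of $x_0$, and so the claim follows by quasi-compactness.
\end{proof}

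\subsection{Reduction to relative dimension three}

\begin{proposition}\label{three.prop}
If $Y$ is a smooth image of affine space and $n=\dim Y$, then there is a surjective smooth morphism $\A{n+3}\to Y$.
\end{proposition}

\begin{proof}
We can assume that $n\geq1$. Let $\pi\colon\A N\to Y$ be smooth and surjective. Through every point of $\A N$ there is an $n$-dimensional affine subspace which is transversal to the fiber. Hence we can find affine linear maps $\lambda_1,\ldots,\lambda_r\colon\A n\to\A N$ and polynomials $g_1,\ldots,g_r$ on $\A n$ such that $\pi\circ\lambda_i$ is \'etale on the open set $g_i\neq0$, and such that the images of these open sets cover $Y$.

We use coordinates $(x,t,u,v)$ on $\A{n+3}$ where $x\in\A n$. By interpolation there are a polynomial $g(x,u)$ and a morphism $\phi_0(x,u)$ with values in $\A N$ such that
\[
g(x,i)=g_i(x)\quad\text{and}\quad\phi_0(x,u)\equiv\lambda_i(x)\pmod{(u-i)^2}\quad\text{for }i=1,\ldots,r.
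\]
Put $P:=\prod_i(u-i)$, $Q:=t\,g(x,u)-1$ and $S:=\{P=Q=0\}$. For two affine linear maps $h_1,h_2\colon\A{n+3}\to\A N$ define
\[
\phi:=\phi_0+P^2h_1+Q^2h_2\colon\A{n+3}\to\A N.
\]
In a point of $S$ with $u=i$ we have $g_i(x)\neq0$, and $\phi$ has the same $1$-jet as $\lambda_i(x)$. Thus $\pi\circ\phi$ is smooth along $S$, and it maps $S$ onto $Y$.

In a point outside $S$ the $1$-jet of $\phi$ is a surjective affine linear function of $(h_1,h_2)$. The linear maps $\kk^{n+3}\to\kk^n$ of rank $<n$ form a set of codimension $4$. Since $\pi$ is smooth, it follows that the pairs $(h_1,h_2)$ for which the given point is critical for $\pi\circ\phi$ form a set of codimension $\geq4$. So, for a general pair, the critical locus $Z$ of $\pi\circ\phi$ has codimension $\geq4$. As $Z\cap S=\emptyset$ we can apply Proposition~\ref{keep.prop}.
\end{proof}

\subsection{Cubic hypersurfaces}
The reflections used below are classical. \name{Kaliman} and \name{Zaidenberg} \cite{KZ24} have shown that smooth cubics are algebraically elliptic.

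\begin{proposition}\label{cubic.prop}
Let $Y\subseteq\PP^{n+1}$ be a smooth cubic hypersurface, $n\geq2$. Then there is a surjective smooth morphism from a big open subset of an affine space onto $Y$.
\end{proposition}

\begin{proof}
We use two well known facts: $Y$ is unirational, and the lines on $Y$ form a family of dimension $2n-4$, see \cite[Chapter~2]{Hu23}.
\ps
(a) Let $F$ be the equation of $Y$, and denote by $H_q$ the tangent hyperplane in $q\in Y$. The third intersection point of $Y$ with the line through $p,q\in Y$ is
\[
p*q:=dF_q(p)\,p-dF_p(q)\,q .
\]
It is defined on $O_1\cup O_2$ where $O_1:=\{(p,q)\mid p\notin H_q\}$ and $O_2:=\{(p,q)\mid q\notin H_p\}$. The complement of $O_1\cup O_2$ consists of the diagonal and of the pairs spanning a line on $Y$. Hence $O_1\cup O_2$ is big in $Y\times Y$. Moreover, $dF_q(p*q)=dF_q(p)^2$, and so $p\mapsto p*q$ is an involution of $Y\setminus H_q$ for every $q$.
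\ps
(b) Since $Y$ is unirational and projective, there is a dominant morphism $f\colon U_0\to Y$ where $U_0\subseteq\A M$ is big. Let $U_1\subseteq U_0$ be its smooth locus, and put
\[
V_1:=(U_1\times U_0)\cap(f\times f)^{-1}(O_1),\qquad V_2:=(U_0\times U_1)\cap(f\times f)^{-1}(O_2).
\]
The morphism $\pi(x,x'):=f(x)*f(x')$ is smooth on $V_1$, because its differential with respect to $x$ is surjective by (a). By symmetry, it is also smooth on $V_2$.

We claim that $V_1\cup V_2$ meets every prime divisor $D\subseteq\A M\times\A M$. If $D$ does not dominate the first factor, then $D=D_0\times\A M$, and $(x,x')\in V_2$ for $x\in D_0\cap U_0$ and a general $x'$. The same argument applies to the second factor. If $D$ dominates both factors, then it meets $U_1\times U_1$. On this open set $f\times f$ is flat, and so the inverse image of $O_1\cup O_2$ is big in it. This proves the claim, i.e.\ $V_1\cup V_2$ is big.
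\ps
(c) Let $r\in Y$. For a general $p\in Y$ both $p$ and $q:=p*r$ belong to the open set $f(U_1)$. We also have $p\notin H_r$ and $r\notin H_p$, the latter because $p\mapsto dF_p(r)$ is a nonzero quadratic form. Hence the line through $p$ and $r$ meets $Y$ transversally in the three points $p,q,r$. Thus $(p,q)\in O_1$ and $p*q=r$, which shows that $\pi(V_1)=Y$.
\end{proof}

\section{\'Etale Images of Affine Space}\label{etale.sec}

\subsection{Affine bundles}
An {\it affine bundle} is a torsor under a vector bundle. By the theorem of \name{Quillen--Suslin} \cite{La06}, vector bundles and affine bundles over an affine space are trivial, and every morphism $\A j\to\Ad r$, $r\geq2$, is the first column of a morphism $\A j\to\SL_r$.

The following proposition is the central step.

\begin{proposition}\label{bundle.prop}
Let $Y$ be a smooth image of affine space of dimension $n$, and let $E\to Y$ be an affine bundle of rank $m\geq24$. Then there is an \'etale morphism $\A{n+m}\to E$ whose image meets every fiber of $E\to Y$.
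\end{proposition}

For the proof we need the following lemma.

\begin{lemma}\label{SL4.lem}
There is an \'etale morphism $\A{17}\to\Ad2\times\SL_4$.
\end{lemma}

\begin{proof}
If $r\geq2$ and $j+r\geq3$, then Proposition~\ref{line.prop} gives an \'etale morphism $\A{j+r}\to\A j\times\Ad r$. The first column defines a principal bundle $\A j\times\SL_r\to\A j\times\Ad r$ with fiber $\A{r-1}\times\SL_{r-1}$. Its pull-back to $\A{j+r}$ has a section, hence is trivial. So we get an \'etale morphism
\[
\A{j+2r-1}\times\SL_{r-1}\to\A j\times\SL_r.
\]
Using this for $(j,r)=(0,4),(7,3),(12,2)$ we obtain an \'etale morphism $\A{15}\to\SL_4$. Finally, there is an \'etale morphism $\A{17}\to\Ad2\times\A{15}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bundle.prop}]
(a) Put $N:=n+3$, and choose a surjective smooth morphism $\pi\colon\A N\to Y$ (Proposition~\ref{three.prop}). Let $\xi_1,\xi_2,\xi_3$ be a frame of the vector bundle $\Ker d\pi$. We trivialize the affine bundle
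\[
E':=\A N\times_YE\simeq\A N\times\A m,
\]
and we write its points as $(x,a)$ where $a$ is a column vector. The projection $\rho\colon E'\to E$ is smooth, and the vector fields $(\xi_i,0)$ on the fiber product form a frame of $\Ker d\rho$. We denote them again by $\xi_i$.

Locally, $a$ is an affine linear function of fiber coordinates of $E$, with coefficients depending on $x$, and these fiber coordinates are annihilated by $\xi_i$. Therefore,
\[
\xi_i(a)=\Gamma_i(x)\,a+b_i(x)
\]
with polynomial matrices $\Gamma_i$ and polynomial vectors $b_i$.
\ps
(b) Let $U(x)$ and $V(x)$ be two $4\times m$ matrices whose entries are polynomials of degree $\leq1$. For $\ell=(\ell_1,\ell_2)\in\Ad2$ and for $M\in\SL_4$ with columns $M_0,\ldots,M_3$ consider the equations
\begin{equation}\tag{$*$}
\begin{gathered}
Ua=-\ell_2M_0,\qquad Va=\ell_1M_0,\\
\ell_1\,\xi_i(Ua)+\ell_2\,\xi_i(Va)=M_i\quad(i=1,2,3).
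\end{gathered}
\end{equation}
These are $20$ affine linear equations for $a$. Their linear part is the $20\times m$ matrix $R(x,\ell)$ with the five blocks
\[
U,\qquad V,\qquad \ell_1(\xi_iU+U\Gamma_i)+\ell_2(\xi_iV+V\Gamma_i)\quad(i=1,2,3).
\]
The $1$-jets of $U$ and $V$ in a given point $x$ are arbitrary, and the $\xi_i(x)$ are linearly independent. Hence, for fixed $(x,\ell)$, the linear map $(U,V)\mapsto R(x,\ell)$ is surjective.

The $20\times m$ matrices of rank $<20$ form a set of codimension $m-19\geq5$. So, for general $U$ and $V$, the rank of $R$ drops on a closed subset of $\A N\times\PP^1$ of dimension $\leq N-4$. We fix such matrices and denote by $Z\subseteq\A N$ the projection of this subset. It is closed of codimension $\geq4$.
\ps
(c) Put $B:=(\A N\setminus Z)\times\Ad2\times\SL_4$, and let $X\subseteq B\times\A m$ be defined by $(*)$. By (b), $X\to B$ is an affine bundle of rank $m-20$. In particular, $X$ is smooth, and
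\[
\dim X=(n+3)+2+15+(m-20)=n+m=\dim E.
\]
We claim that the morphism $f\colon X\to E$, $(x,\ell,M,a)\mapsto\rho(x,a)$, is \'etale. It suffices to show that its differential is injective.

A tangent vector in the kernel has the form $(\sum_ic_i\xi_i,\delta\ell,\delta M)$, where the first entry is the component along $E'$. The function $\ell_1Ua+\ell_2Va$ vanishes on $X$. Differentiating it and using $(*)$ we find
\[
c_1M_1+c_2M_2+c_3M_3+(\ell_1\,\delta\ell_2-\ell_2\,\delta\ell_1)M_0=0.
\]
Since $M$ is invertible we get $c_1=c_2=c_3=0$ and $\delta\ell=c\,\ell$ for some $c\in\kk$. Differentiating $(*)$ now gives $\delta M_0=-cM_0$ and $\delta M_i=cM_i$ for $i=1,2,3$. Thus $0=\delta(\det M)=2c$, and the tangent vector is zero.
\ps
(d) Choose a Keller map $\kappa$ missing $Z$ such that $\pi\circ\kappa$ is surjective (Proposition~\ref{keep.prop}). Together with Lemma~\ref{SL4.lem} it defines an \'etale morphism $\A N\times\A{17}\to B$. The pull-back $\tilde X$ of $X\to B$ is an affine bundle over an affine space, hence $\tilde X\simeq\A{n+m}$. The composition $\tilde X\to X\to E$ is \'etale. The induced map $\tilde X\to Y$ is the projection onto $\A N$ followed by $\pi\circ\kappa$, and so it is surjective.
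\end{proof}

\subsection{Surjectivity}

\begin{proposition}\label{onto.prop}
Let $Y$ be a smooth variety of dimension $n$, and let $f\colon\A{n+m}\to Y\times\A m$ be an \'etale morphism whose image meets $\{y\}\times\A m$ for every $y\in Y$. Then $Y\times\A{m+3}$ is an \'etale image of affine space.
\end{proposition}

\begin{proof}
Write $f=(f_1,f_2)$, and let $T_y\subsetneqq\A m$ be the closed set of those $a$ for which $(y,a)$ is not in the image of $f$. Put $e:=n+m+4$, and choose a Keller map $\kappa$ of $\A3$ whose fibers contain at least $e$ points (Proposition~\ref{fibers.prop}). For every morphism $g\colon\A3\to\A m$ of degree $<e$ the morphism
\[
\A{n+m}\times\A3\to Y\times\A m\times\A3,\qquad(z,b)\mapsto\bigl(f_1(z),\,f_2(z)+g(b),\,\kappa(b)\bigr),
\]
is \'etale. If $(y,a,c)$ is not in its image, then $g(b)\in a-T_y$ for all $b\in\kappa^{-1}(c)$.

Let $\Sigma$ be the set of tuples $(y,a,b_1,\ldots,b_e)$ where the $b_j$ are distinct points of one fiber of $\kappa$. It has dimension $n+m+3<e$. For a fixed tuple the linear map $g\mapsto(g(b_1),\ldots,g(b_e))$ is surjective. Hence the $g$ with $g(b_j)\in a-T_y$ for all $j$ form a set of codimension $\geq e$. A general $g$ belongs to none of these sets, and then the morphism above is surjective.
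\end{proof}

\begin{lemma}\label{proj.lem}
For $m\geq2$ the projective space $\PP^m$ is an \'etale image of affine space.
\end{lemma}

\begin{proof}
Let $W\subseteq\kk[t]_{\leq2m+2}$ be a general subspace of dimension $m+1$. The polynomials without a simple root form a cone of dimension $\leq m+2$ in a space of dimension $2m+3$. Hence every nonzero $P\in W$ has a simple root. For a fixed $t$ the subspaces on which $P\mapsto(P(t),P'(t))$ is not surjective form a set of codimension $m\geq2$. So this map is surjective on $W$ for all $t$. It follows that
\[
X:=\{(t,P)\in\A1\times W\mid P(t)=0,\ P'(t)=1\}
\]
is an affine bundle of rank $m-1$ over $\A1$, hence $X\simeq\A m$, and that $X\to\PP(W)$ is surjective. A tangent vector in the kernel of the differential has the form $(\delta t,cP)$. The first equation gives $\delta t=0$, and then the second gives $c=0$.
\end{proof}

\subsection{Proofs of the main results}\label{proofs.subsec}

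\begin{proof}[Proof of Theorem~\ref{main.thm}]
(i)$\Rightarrow$(ii): A big open subset of an affine space is flexible (Lemma~\ref{GW.lem}), hence a smooth image of affine space (Proposition~\ref{locflex.prop}). So the same holds for $Y$, and we apply Proposition~\ref{three.prop}.
\ps
(ii)$\Rightarrow$(iii): Apply Proposition~\ref{bundle.prop} to $E=Y\times\A{m-3}$, and then use Proposition~\ref{onto.prop}.
\ps
(iii)$\Rightarrow$(iv): This follows from Lemma~\ref{proj.lem}.
\ps
The implications (iv)$\Rightarrow$(v) and (v)$\Rightarrow$(i) are clear.
\end{proof}

Theorem~\ref{examples.thm} follows, because Propositions~\ref{locflex.prop} and~\ref{cubic.prop} establish assertion (i).

\begin{proof}[Proof of Corollary~\ref{luroth.cor}]
(1) By a theorem of \name{Engel}, \name{de Gaay Fortman} and \name{Schreieder} \cite{EGS25}, a very general cubic threefold $Y\subseteq\PP^4$ is not stably rational. Then $Y\times\PP^{27}$ is not stably rational either, and it is an \'etale image of $\A{30}$ by Theorem~\ref{examples.thm}(2).
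\ps
(2) Embed the finite group $F$ into some $\SL_r$. Then $Y:=\SL_r/F$ is affine and flexible, and its fundamental group is $F$. Now take $Y\times\A{27}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{groups.cor}]
Let $A\simeq(\kplus)^{24}$ be the given subgroup. Then $G/A$ is flexible, and $G\to G/A$ is an affine bundle of rank $24$. The claim follows from Propositions~\ref{locflex.prop} and~\ref{bundle.prop}.
\end{proof}

\section{Problems and Questions}

\subsection{The size of the stabilization}
We do not expect that the number $27$ is optimal.

\begin{question}
What is the smallest $m$ such that $Y\times\A m$ is an \'etale image of affine space for every smooth image $Y$ of affine space? Is a smooth cubic threefold an \'etale image of $\A3$?
\end{question}

\subsection{Elliptic varieties}
The morphisms of \name{Forstneri\v c} and \name{Kusakabe} mentioned in the introduction may be critical along a divisor. Therefore, they do not give assertion (i) of Theorem~\ref{main.thm}.

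\begin{question}
Is every algebraically elliptic variety a smooth image of affine space? Does this hold at least for smooth projective rational varieties?
\end{question}

\end{document}
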